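\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dW}{d_\mathrm{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title{The Exact Wasserstein Risk\\ in a Rare-Events Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, with its exact constant, the best Wasserstein accuracy with which the shadow distribution of a rare-events source can be estimated. Ohannessian, Tan and Dahleh obtained a rate when the limit $P$ has at most a known number of atoms. We construct an estimator that needs no knowledge of the source. For every source with probabilities in $[\check c/n,\hat c/n]$, its error is almost surely at most $(\kappa+o(1))\log\log n/\log n$, where $\kappa=\frac{\pi}{2}\int\sqrt{(x-\check c)(\hat c-x)}\ud P(x)$. We prove that this constant is optimal for every $P$. When $P$ is finitely supported, the same estimator doubles the exponent of the earlier rate, which is again optimal. As applications, we find the exact error exponents for entropy and alphabet size, and the exact minimax constant for the mixing distribution of an i.i.d.\ Poisson mixture, for which only the order was known.
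\end{abstract}

\section{Introduction}

We study how accurately one can learn a large alphabet source in the rare-events regime of Wagner, Viswanath and Kulkarni \cite{wvk}. In this model each symbol is expected to appear a bounded number of times, however long the sample is.

\begin{definition}
Let $C=[\check c,\hat c]$ with $0<\check c<\hat c<\infty$. Denote by $\cS_n(C)$ the set of probability mass functions $p_n$, on finite alphabets $A_n\subset\NN$, such that $np_n(a)\in C$ for all $a\in A_n$. The \emph{shadow} of $p_n$ is the distribution
\[
P_n=\sum_{a\in A_n}p_n(a)\,\delta_{np_n(a)}.
\]
A \emph{rare-events source on $C$ with limit $P$} is a sequence $p_n\in\cS_n(C)$, defined for all large $n$, such that $P_n\Rightarrow P$ weakly. For each $n$ we observe $n$ independent samples from $p_n$. No relation between different values of $n$ is assumed.
\end{definition}

Ohannessian, Tan and Dahleh \cite{otd}, hereafter OTD, reduced a large class of `canonical' problems to the estimation of $P$ in the Wasserstein distance $\dW$. Their main rate result \cite[Theorem 4]{otd} assumes that $n^r\dW(P_n,P)\to0$ and that $P$ has at most $m$ atoms, with $m$ known. It states that a minimum distance estimator satisfies, for every $\delta>0$,
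\begin{equation}\label{eq:otd}
n^{\min\{r/2,\,1/4\}-\delta}\,\dW(\tilde P_n^{\mathrm{MD}},P)\to0\quad\text{a.s.}
\end{equation}
They ask for constructions that have rates under weaker assumptions.

Much has since been learned about the parallel problem for i.i.d.\ mixtures. Heinrich and Kahn \cite{hk} corrected the work of Chen \cite{chen} that underlies (\ref{eq:otd}), and showed that a fixed finite mixing distribution can be estimated at rate $n^{-1/2}$. Zhang and Volgushev \cite{zv} obtain $n^{-1/4}$ for nonparametric maximum likelihood in that case. For general Poisson mixing distributions on a bounded interval, Miao, Kong, Vinayak, Sun and Han \cite{miao} showed that the minimax risk has order $\log\log n/\log n$, as Wu and Yang \cite{wy-gauss} had done for Gaussian mixtures. For large alphabets, optimal orders are known for the sorted distribution \cite{vv,hjw,ma-yang}, the entropy \cite{jvhw,wy-entropy} and the alphabet size \cite{wy-support}. These minimax results leave a constant factor undetermined. Exact constants are known in the deconvolution of smooth densities under other losses \cite{bt}, but to our knowledge none was known for the present problem, in either sampling model.

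We close this gap. Throughout, let
\[
\ell_n=\frac{\log n}{\log\log n},\qquad
\kappa_C(P)=\frac{\pi}{2}\int_C\sqrt{(x-\check c)(\hat c-x)}\ud P(x).
\]
We construct a single estimator $\tilde P_n$, which does not use $C$, $m$ or $r$, and prove the following.
\begin{itemize}
\item For every rare-events source, almost surely, $\limsup\ell_n\dW(\tilde P_n,P_n)\le\kappa_C(P)$. Under the rate assumption of OTD, $P_n$ may be replaced by $P$. The support of $P$ is unrestricted.
\item For every $C$ and $P$, no estimator of $P_n$ has a smaller constant in expectation over all sources on $C$ with limit $P$. In particular, the minimax risk over $\cS_n(C)$ is asymptotic to $\pi(\hat c-\check c)/(4\ell_n)$.
\item If $P$ is finitely supported, then $\tilde P_n$ satisfies (\ref{eq:otd}) with $\min\{r,1/2\}$ in place of $\min\{r/2,1/4\}$. For $r<1$ this exponent cannot be raised.
\end{itemize}
The main contribution is the constant, and the fact that it is attained without knowing $C$. The last item is the rare-events counterpart of the pointwise rate in \cite{hk}.

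The paper is organized as follows. Section \ref{sec:problem} sets up the problem. In Section \ref{sec:method} we show how to turn about $\ell_n$ accurate moments into an estimate with the optimal constant. Section \ref{sec:moments} extracts that many moments from the Good-Turing estimator. In Section \ref{sec:construction} we construct $\tilde P_n$ and prove the main result, Theorem \ref{thm:main}. Section \ref{sec:converse} gives the converses, and Section \ref{sec:applications} the applications.

\subsubsection*{Notation}
We write $F(\cdot;Q)$ for the c.d.f.\ of $Q$, $m_k(Q)$ for its $k$th moment, and $(j)_k=j(j-1)\cdots(j-k+1)$. For a polynomial $q$, $\|q\|$ is the sum of the absolute values of its coefficients, so that $\|q_1q_2\|\le\|q_1\|\|q_2\|$. We abbreviate
\[
\ell=\ell_n,\qquad \epsilon=(\log\log n)^{-1/8},\qquad N=2\lfloor\ell/2\rfloor .
\]
Note that $\ell^\ell/n=\epsilon^{8\ell}$ and $\epsilon^\ell=n^{-o(1)}$. The letter $K$ denotes positive constants that depend only on $C$ and may change between occurrences. We always take $n$ large. In Lemmas \ref{lem:smooth}--\ref{lem:quad}, how large depends only on $C$.

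\section{The Estimation Problem}\label{sec:problem}

\subsection{Definitions}

An \emph{estimator} is a sequence of maps $\hat P_n$ from $\NN^n$ to probability measures on $\RR$, evaluated at the sample. The loss is
\[
\dW(Q,Q')=\sup_{f\in\mathrm{Lipschitz}(1)}\left|\int f\ud Q-\int f\ud Q'\right|,
\]
which is also the least value of $\E|Z-Z'|$ over couplings of $Z\sim Q$ and $Z'\sim Q'$. It is thus the largest plug-in error over all canonical problems with a $\mathrm{Lipschitz}(1)$ integrand.

The model allows $P_n$ to approach $P$ arbitrarily slowly, so unconditional rates must be stated for the target $P_n$. The two targets are interchangeable at our scale when $\ell_n\dW(P_n,P)\to0$, a much weaker condition than that of OTD.

\subsection{Examples}

The functional $\kappa_C$ is weakly continuous. It equals $\pi^2(\hat c-\check c)/16$ for the uniform law on $C$, and $(\hat c-\check c)/2$ for the arcsine law. Its maximum is $\pi(\hat c-\check c)/4$, attained by the point mass at the midpoint of $C$.

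Sources obtained by quantizing a piecewise Lipschitz density converge at a polynomial rate \cite[Lemma 5]{otd}. Their limit is finitely supported, as (\ref{eq:otd}) requires, only if the density is piecewise constant. Theorem \ref{thm:main} covers all of them.

\section{Solution Methodology}\label{sec:method}

Two distributions on an interval that share $N$ moments are within $O(1/N)$ of each other \cite{kv}. However, as Section \ref{sec:converse} shows, their distance can be twice the error we are aiming for. We must therefore output a center of the set of distributions that fit the moments, instead of an arbitrary member. This section gives a deterministic way to do so.

We use a classical identity of Favard \cite{favard}, see \cite[p.~213]{dl}. Let $B$ be the $2\pi$-periodic function equal to $(\pi-t)/2=\sum_{k\ge1}\sin(kt)/k$ on $(0,2\pi)$, and let
\[
B_N(t)=\frac{\pi}{2N}\sum_{k=1}^{N-1}\cot\Big(\frac{k\pi}{2N}\Big)\sin kt .
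\]
Then
\begin{equation}\label{eq:favard}
\int_{-\pi}^{\pi}|B(t)-B_N(t)|\ud t=\frac{\pi^2}{2N}.
\end{equation}
Catala, Hockmann, Kunis and Wageringel \cite{chkw} use (\ref{eq:favard}) to obtain sharp Wasserstein approximations of measures on the circle by signed polynomial densities.

For an interval $I=[u,v]$ of length $|I|$, put
\[
x_I(\theta)=\tfrac{u+v}{2}+\tfrac{v-u}{2}\cos\theta,\quad w_I(x)=\sqrt{(x-u)(v-x)},
\]
and let $T_k^I$ be the Chebyshev polynomial with $T_k^I(x_I(\theta))=\cos k\theta$. Given a probability measure $Q$ on $I$, define a function $\Phi_Q$ on $I$ by setting, for $\theta\in[0,\pi]$,
\[
\Phi_Q(x_I(\theta))=1-\frac{\theta}{\pi}-\sum_{k=1}^{N-1}\frac{\sin k\theta}{N}\cot\Big(\frac{k\pi}{2N}\Big)\int T_k^I\ud Q .
\]
It depends only on the moments of order less than $N$. The next lemma is a dual form of Nikolskii's theorem \cite{nik} on the pointwise approximation of Lipschitz functions. We include a short proof, with a remainder that suffices here.

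\begin{lemma}\label{lem:favard}
For an absolute constant $K_0$,
\[
\int_I|\Phi_Q(x)-F(x;Q)|\ud x\le\frac{\pi}{2N}\int w_I\ud Q+\frac{K_0|I|}{N^{3/2}} .
\]
\end{lemma}
\begin{IEEEproof}
By linearity and the triangle inequality, it suffices to take $Q=\delta_y$ with $y=x_I(\psi)$, $\psi\in[0,\pi]$. Checking the cases $\theta<\psi$ and $\theta>\psi$ gives, for almost every $\theta\in(0,\pi)$,
\[
F(x_I(\theta);Q)=1-\frac\theta\pi-\frac{B(\theta+\psi)+B(\theta-\psi)}{\pi}.
\]
Replacing $B$ by $B_N$ on the right produces $\Phi_Q(x_I(\theta))$. Since $e_N=B-B_N$ is odd, the integral in the lemma is at most
\begin{multline*}
\frac{|I|}{2\pi}\int_{-\pi}^{\pi}|e_N(t)\sin(t+\psi)|\ud t\\
\le\frac{|I|}{2\pi}\int_{-\pi}^{\pi}|e_N(t)|\,(\sin\psi+|\sin t|)\ud t .
\end{multline*}
By (\ref{eq:favard}), the term with $\sin\psi$ equals $\frac{\pi}{2N}w_I(y)$.

For the other term, the sine coefficients of $e_N$ are $b_k=\beta(k/N)/N$, where $\beta(0)=0$, $\beta(z)=\frac1z-\frac\pi2\cot\frac{\pi z}{2}$ on $(0,1]$, and $\beta(z)=\frac1z$ for $z\ge1$. The function $\beta$ is continuous and piecewise smooth, with $\beta'\in L_2(0,\infty)$. By Cauchy-Schwarz, $\sum_{k\ge0}(b_{k+1}-b_k)^2\le N^{-3}\|\beta'\|_2^2$. The Fourier series of $2e_N(t)\sin t$ is $b_1+\sum_{k\ge1}(b_{k+1}-b_{k-1})\cos kt$. By Parseval's identity its $L_2$ norm, and hence its $L_1$ norm, is $O(N^{-3/2})$.
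\end{IEEEproof}

Two difficulties remain: $\Phi_Q$ need not be a c.d.f., and the interval is unknown. We resolve the first by monotone rearrangement, as in \cite{cfg}. For the second, we take the interval from a preliminary estimate.

\begin{definition}\label{def:smooth}
Let $G$ be a probability measure whose support has least point $x_-$ and greatest point $x_+$. Form $\Phi_G$ on $I=[u,v]=[x_--2\epsilon,\,x_++2\epsilon]$. The \emph{smoothing} $G^*$ is the law of
\begin{equation}\label{eq:rearr}
u+\mathrm{Leb}\{x\in I:\Phi_G(x)<U\},
\end{equation}
where $U$ is uniform on $(0,1)$.
\end{definition}

\begin{lemma}\label{lem:smooth}
Let $Q$ and $G$ be probability measures on $C$ and $[\check c-\epsilon,\hat c+\epsilon]$ respectively, with $|m_k(G)-m_k(Q)|\le\epsilon^{3\ell/2}$ for all $k<N$. Then
\[
\ell\,\dW(G^*,Q)\le\kappa_C(Q)+K\sqrt\epsilon .
\]
\end{lemma}
\begin{IEEEproof}
The interval $I$ need not contain the support of $Q$. We show \emph{(a)} that the part of $Q$ outside $I$ is negligible, and then \emph{(b)} apply Lemma \ref{lem:favard}.

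\emph{Part (a) --} Let $I_0=[x_--\epsilon,x_++\epsilon]$, let $I'$ be either $I$ or $I_0$, and let $0\le k<N$. The polynomial $T_k^{I'}$ has its zeros in $I'$ and leading coefficient at most $(4/|I'|)^k$. Hence $\|T_k^{I'}\|\le(K/\epsilon)^\ell$, and
\begin{equation}\label{eq:cheb}
\left|\int T_k^{I'}\ud(G-Q)\right|\le(K\sqrt\epsilon)^\ell\le e^{-\ell}.
\end{equation}
Put $T=T_{N-2}^{I_0}$. Then $\int T\ud G\le1$, so $\int T\ud Q\le2$. Since $N-2$ is even, $T\ge-1$ on $\RR$, and therefore $\int_{C\setminus I}T\ud Q\le3$.

For $x\in C\setminus I$, write the distance from $x$ to the common center of $I$ and $I_0$ as $\frac{|I|}{2}\cosh\alpha=\frac{|I_0|}{2}\cosh\alpha_0$, with $\alpha,\alpha_0>0$. Then $e^\alpha\le K/\epsilon$. Since $(\log\cosh)'\le1$, we also have $\alpha_0-\alpha\ge\log(|I|/|I_0|)\ge\epsilon/K$. As $T(x)=\cosh((N-2)\alpha_0)$, this gives
\[
|T_k^I(x)|\le e^{(N-1)\alpha}\le\frac K\epsilon e^{-(N-2)\epsilon/K}\,T(x)\le e^{-\sqrt\ell}\,T(x).
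\]
Consequently $\int_{C\setminus I}|T_k^I|\ud Q\le3e^{-\sqrt\ell}$. The case $k=0$ bounds $Q(C\setminus I)$.

Let $Q'$ be obtained from $Q$ by moving each point to the nearest point of $I$. Then $\dW(Q,Q')\le Ke^{-\sqrt\ell}$, and with (\ref{eq:cheb}) we get $|\int T_k^I\ud(G-Q')|\le7e^{-\sqrt\ell}$. Since $0\le\frac1N\cot\frac{k\pi}{2N}\le1$ for $1\le k<N$,
\begin{equation}\label{eq:phis}
\sup_I|\Phi_G-\Phi_{Q'}|\le7Ne^{-\sqrt\ell}.
\end{equation}

\emph{Part (b) --} If $\Phi_G$ is replaced by $F(\cdot;Q')$ in (\ref{eq:rearr}), the resulting variable has law $Q'$. Couple the two variables through the same $U$. For each $x$, the events $\{\Phi_G(x)<U\}$ and $\{F(x;Q')<U\}$ differ with probability at most $|\Phi_G(x)-F(x;Q')|$. By Fubini's theorem, (\ref{eq:phis}) and Lemma \ref{lem:favard},
\begin{align*}
\dW(G^*,Q')&\le\int_I|\Phi_G(x)-F(x;Q')|\ud x\\
&\le\frac{\pi}{2N}\int w_I\ud Q'+K\ell^{-3/2}.
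\end{align*}
Because $w_I$ vanishes at the ends of $I$, $\int w_I\ud Q'=\int_I w_I\ud Q$. Because $I\subset[\check c-3\epsilon,\hat c+3\epsilon]$, we have $w_I\le w_C+K\sqrt\epsilon$ on $I\cap C$. The lemma follows, since $N\ge\ell-2$.
\end{IEEEproof}

\section{Moments of the Good-Turing Pseudo-Empirical Measure}\label{sec:moments}

Let $\varphi_{n,j}$ be the number of symbols seen exactly $j$ times. The Good-Turing estimator $\phi_{n,j}=(j+1)\varphi_{n,j+1}/n$, $j\ge0$, is a probability mass function. Following OTD, we treat it as an empirical version of the Poisson mixture
\[
\lambda_{n,j}=\int\frac{x^je^{-x}}{j!}\ud P_n(x)\le\frac{\hat c^{\,j}}{j!}.
\]
Since $m_k(P_n)=\sum_j(j)_k\lambda_{n,j}$, this suggests the following definition.

\begin{definition}
The \emph{Good-Turing moments} are $\hat m_k=\sum_j(j)_k\phi_{n,j}$. We denote by $\cL$ the linear functional on polynomials with $\cL(x^k)=\hat m_k$. Note that $\cL(1)=1$.
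\end{definition}

The number of usable moments determines the final constant. To obtain all $\ell$ of them, we need a bound that exploits the small variance of $\phi_{n,j}$ at large $j$.

\begin{lemma}\label{lem:moments}
For every $p_n\in\cS_n(C)$ there is an event $\cE_n$ of probability at least $1-n^{-2}$ on which
\begin{equation}\label{eq:noise}
\left|\cL(q)-\int q\ud P_n\right|\le\epsilon^{3\ell}\|q\|\quad\text{whenever }\deg q\le N.
\end{equation}
On the same event, $|\hat m_k-m_k(P_n)|=O(\sqrt{\log n/n})$ for each fixed $k$.
\end{lemma}
\begin{IEEEproof}
Put $t=3\log n$ and $J=\lceil4\ell\rceil$, so that $J!=n^{4+o(1)}$ and $K^J=n^{o(1)}$. Let $\cE_n$ be the event that $\phi_{n,j}=0$ for all $j>J$ and that, for all $j\le J$,
\begin{equation}\label{eq:bern}
|\phi_{n,j}-\lambda_{n,j}|\le\sqrt{\frac{2t(j+1)\lambda_{n,j}}{n}}+\frac{(j+1)t}{n}.
\end{equation}

Suppose first that the sample size is $\mathrm{Poisson}(n)$. Then $\varphi_{n,j+1}$ is a sum of independent indicators, with mean $\mu=n\lambda_{n,j}/(j+1)$. By Bernstein's inequality \cite{blm}, it deviates from $\mu$ by more than $\sqrt{2t\mu}+t$ with probability at most $2e^{-t}$. The probability that $\phi_{n,j}\ne0$ for some $j>J$ is at most $n\sum_{j>J}\hat c^{\,j}/j!=n^{-3+o(1)}$. So $\cE_n$ fails with probability at most $n^{-3+o(1)}$. Our model is obtained by conditioning the sample size to equal $n$, an event of probability at least $1/(e\sqrt n)$. The failure probability is then at most $n^{-2}$.

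Now let $k\le\ell$. From $(j)_k\le2^jk!$ and $j+1\le2^j$ we get
\begin{align*}
\sum_{j\ge k}(j)_k\sqrt{(j+1)\lambda_{n,j}}&\le\sum_{j\ge k}\sqrt{\frac{k!\,(4\hat c)^j}{(j-k)!}}\le K^{k+1}\sqrt{k!},\\
\sum_{j>J}(j)_k\lambda_{n,j}&\le k!\sum_{j>J}\frac{(2\hat c)^j}{j!}\le\frac{k!}{n}\le\frac{(J)_k}{n}.
\end{align*}
Therefore, on $\cE_n$,
\[
|\hat m_k-m_k(P_n)|\le K^{k+1}\sqrt{\frac{k!\,t}{n}}+\frac{2t(J+1)^2(J)_k}{n}.
\]
For fixed $k$ this is $O(\sqrt{\log n/n})$. For all $k\le\ell$, the bounds $(J)_k\le2^Jk!$ and $k!/n\le\ell^\ell/n=\epsilon^{8\ell}$ show that it is at most $K^\ell\epsilon^{4\ell}\le\epsilon^{3\ell}$. This proves (\ref{eq:noise}).
\end{IEEEproof}

By the Borel-Cantelli lemma, almost surely $\cE_n$ holds for all large $n$.

\section{Constructing \texorpdfstring{$\tilde P_n$}{the Estimator} via Gauss Quadrature}\label{sec:construction}

We now need a preliminary estimate $G$ for Lemma \ref{lem:smooth}. It must fit the moments and lie near the unknown interval $C$. We use Gauss quadrature, as in the moment methods of Lindsay \cite{lindsay} and of Wu and Yang \cite{wy-gauss}. In the spirit of \cite{dcg}, we choose its order by watching for degeneracy of the moment matrix.

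\subsection{Quadrature Estimator}

Recall the following classical fact \cite{gw,lindsay}. If $\cL(1)=1$ and $\cL(q^2)>0$ for all nonzero $q$ of degree less than $D$, then there is a unique probability measure with exactly $D$ real atoms whose integrals agree with $\cL$ up to degree $2D-1$.

\begin{definition}
Put $\tau=\epsilon^{2\ell}$ and
\[
h_j=\inf\{\cL(q^2):q\text{ monic of degree }j\}.
\]
Let $D$ be the least $j$ with $1\le j<N/2$ and $h_j\le\tau$, or $D=N/2$ if there is none. The \emph{quadrature estimator} $G_n$ is the measure with $D$ atoms $x_1<\cdots<x_D$ that agrees with $\cL$ up to degree $2D-1$.
\end{definition}

This is well defined because $h_0,\dots,h_{D-1}>0$. Let $\omega(x)=\prod_i(x-x_i)$. For $\deg q<D$ we have $\cL(\omega q)=\int\omega q\ud G_n=0$, so $\cL((\omega+q)^2)=\cL(\omega^2)+\cL(q^2)$. Hence $h_D=\cL(\omega^2)$.

\begin{lemma}\label{lem:quad}
On $\cE_n$ the following hold.
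\begin{itemize}
\item[(i)] $G_n$ is supported on $[\check c-\epsilon,\hat c+\epsilon]$.
\item[(ii)] $|m_k(G_n)-m_k(P_n)|\le\epsilon^{3\ell/2}$ for all $k<N$.
\item[(iii)] If $D\le\sqrt\ell$, then $\dW(G_n,P_n)\le3\ell^{-2}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) Let $u_0,u_1,\dots$ be the monic orthogonal polynomials of $P_n$. If $P_n$ has $a$ atoms, we end the list with the polynomial $u_a$ that vanishes at all of them. All zeros lie in $C$, so $\|u_j\|\le(1+\hat c)^j$. For each $u_j$ with $j<D$, (\ref{eq:noise}) gives
\[
\int u_j^2\ud P_n\ge h_j-K^\ell\epsilon^{3\ell}\ge\tau/2 .
\]
In particular the list does not end before degree $D$. Any $q$ of degree less than $D$ can thus be written as $\sum_{j<D}c_ju_j$, and
\[
\|q\|^2\le K^\ell\sum_jc_j^2\le\frac{2K^\ell}{\tau}\int q^2\ud P_n .
\]
Take $q$ proportional to $\omega(x)/(x-x_i)$, scaled so that $\int q^2\ud P_n=1$. Since $G_n$ agrees with $\cL$ on $q^2$ and $xq^2$, we have $x_i=\cL(xq^2)/\cL(q^2)$. By (\ref{eq:noise}), the denominator is within $(K\epsilon)^\ell$ of $1$, and the numerator is within $(K\epsilon)^\ell$ of $\int xq^2\ud P_n\in C$. This proves (i).

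(ii) If $D=N/2$, this follows from (\ref{eq:noise}). Suppose $D<N/2$. Then $\cL(\omega^2)\le\tau$, and $\|\omega^2\|\le K^\ell$ by (i), so $\int\omega^2\ud P_n\le2\tau$.

We use Hermite interpolation, as in the moment comparisons of \cite{wy-gauss}. Let $g$ be smooth, with $|g^{(j)}|/j!\le A$ on $C'=[\check c-1,\hat c+1]$ for $1\le j\le2D$. Let $H$, of degree less than $2D$, interpolate $g$ at the doubled nodes $x_1,x_1,\dots,x_D,x_D$. All divided differences of $g$ on $C'$ of orders $1$ to $2D$ are bounded by $A$. Newton's formula therefore gives $\|H-g(x_1)\|\le AK^\ell$, and $|g-H|\le A\omega^2$ on $C'$. Since $\int g\ud G_n=\cL(H)$ and $\cL(1)=1$,
\begin{equation}\label{eq:hermite}
\left|\int g\ud(G_n-P_n)\right|\le AK^\ell\epsilon^{3\ell}+2A\tau\le3A\tau .
\end{equation}
For $g(x)=x^k$ with $k<N$ we can take $A=(2+\hat c)^N$, and (ii) follows.

(iii) Here $D<N/2$, so (\ref{eq:hermite}) applies. Let $f$ be $\mathrm{Lipschitz}(1)$ and put $g(x)=\E f(x+\ell^{-2}\zeta)$, with $\zeta$ standard normal. Then $|f-g|\le\ell^{-2}$. The $i$th derivative of the standard normal density has $L_1$ norm at most $\sqrt{i!}$, so $|g^{(j)}|\le\ell^{2(j-1)}\sqrt{(j-1)!}$ for $j\ge1$. We can take $A=\ell^{4\sqrt\ell}\le e^\ell$, which gives $\dW(G_n,P_n)\le2\ell^{-2}+3e^\ell\tau\le3\ell^{-2}$.
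\end{IEEEproof}

\subsection{Smoothed Estimator}

When the quadrature has few atoms it is already accurate, and we keep it. Otherwise we smooth it.

\begin{definition}\label{def:final}
Take $G_n$ if $D\le\sqrt\ell$, and its smoothing $G_n^*$ otherwise. The estimator $\tilde P_n$ is obtained from this measure by moving each point to the nearest point of $[0,n]$.
\end{definition}

The last step keeps the loss bounded off $\cE_n$. For $n\ge\hat c$ it cannot increase the distance to a measure on $C$. Note that $\tilde P_n$ is a function of $n$ and $\phi_n$ alone.

\begin{theorem}\label{thm:main}
The estimator $\tilde P_n$ has the following properties, for every $C$.
\begin{itemize}
\item[(i)] For all $n\ge n_0(C)$ and all $p_n\in\cS_n(C)$, with probability at least $1-n^{-2}$,
\begin{equation}\label{eq:main}
\dW(\tilde P_n,P_n)\le\frac{\kappa_C(P_n)+K(\log\log n)^{-1/16}}{\ell_n}.
\end{equation}
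The same bound holds for $\E\,\dW(\tilde P_n,P_n)$.
\item[(ii)] For every rare-events source on $C$ with limit $P$,
\[
\limsup_{n\to\infty}\ \ell_n\,\dW(\tilde P_n,P_n)\le\kappa_C(P)\quad\text{a.s.},
\]
and likewise for the expected distance. If $\ell_n\dW(P_n,P)\to0$, both statements hold for $\dW(\tilde P_n,P)$.
\item[(iii)] If $P$ is finitely supported and $n^r\dW(P_n,P)\to0$ for some $r>0$, then almost surely $\tilde P_n$ eventually has as many atoms as $P$, and
\[
\dW(\tilde P_n,P)=O\Big(\dW(P_n,P)+\sqrt{\log n/n}\Big).
\]
In particular, $n^{\min\{r,1/2\}-\delta}\dW(\tilde P_n,P)\to0$ a.s.\ for every $\delta>0$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
On $\cE_n$, if $D\le\sqrt\ell$, then (\ref{eq:main}) follows from Lemma \ref{lem:quad}(iii). Otherwise Lemma \ref{lem:quad}(i) and (ii) let us apply Lemma \ref{lem:smooth} with $G=G_n$ and $Q=P_n$. Off $\cE_n$ the distance is at most $n$, which adds at most $1/n$ to the expectation. This proves (i). Part (ii) follows from the Borel-Cantelli lemma, the weak continuity of $\kappa_C$ and the triangle inequality.

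For (iii), let $P$ have exactly $m$ atoms, and work on $\cE_n$. By Lemma \ref{lem:moments},
\[
\Delta_n:=\max_{k\le2m}|\hat m_k-m_k(P)|=O\Big(\dW(P_n,P)+\sqrt{\tfrac{\log n}{n}}\Big).
\]
Since $\tau=n^{-o(1)}$, we have $\Delta_n=o(\tau)$. The form $\int q^2\ud P$ is positive definite in degrees below $m$, so $h_0,\dots,h_{m-1}$ stay bounded away from zero. Testing with the monic polynomial that vanishes at the atoms of $P$ gives $h_m\le O(\Delta_n)<\tau$. Hence $D=m$ and $\tilde P_n=G_n$ for large $n$.

The coefficients of $\omega$ solve the linear system $\cL(x^j\omega)=0$, $0\le j<m$. The atoms of $G_n$ are the roots of $\omega$, and its weights solve a Vandermonde system. At the moments of $P$ both systems are nonsingular, the roots are simple, and the output is $P$. The atoms and weights are therefore smooth functions of $(\hat m_1,\dots,\hat m_{2m-1})$ near that point, and $\dW(G_n,P)=O(\Delta_n)$.
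\end{IEEEproof}

\section{Converse Results}\label{sec:converse}

\subsection{Indistinguishable Sources}

We first show that the sample reveals almost nothing beyond the first $(1+o(1))\ell$ moments. The method of moment-matched priors, with a change of measure that places an atom at zero, follows Wu and Yang \cite{wy-entropy,wy-support}. Here we must keep track of the leading constant in the number of moments, and keep the source inside $\cS_n(C)$. Put
\[
M=\lceil(1+\epsilon)\ell\rceil,\qquad C_n=[\check c+n^{-1/4},\,\hat c-n^{-1/4}].
\]

\begin{lemma}\label{lem:two}
For each $n$, let $Q_n^0,Q_n^1$ be probability measures on $C_n$, with at most $\log n$ atoms each, whose moments agree up to order $M$. Let $\Lambda_n^0,\Lambda_n^1$ be nonnegative functions of the sample with $\Lambda_n^0+\Lambda_n^1\ge2\Delta_n$, where $\Delta_n\ge0$ is a constant. Then for all large $n$ there are $\sigma\in\{0,1\}$ and $p_n\in\cS_n(C)$ such that
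\[
\dW(P_n,Q_n^\sigma)\le Kn^{-1/3}\quad\text{and}\quad\E\,\Lambda_n^\sigma\ge(1-o(1))\Delta_n .
\]
\end{lemma}
\begin{IEEEproof}
\emph{Part (a) --} We build a random source for each $\sigma$. Let $k=\lceil n/\check c\rceil$. Let $H^\sigma$ be the probability measure that equals $\frac{n}{kx}\ud Q_n^\sigma(x)$ on $C_n$ and has its remaining mass at $0$. Then $H^\sigma(C_n)\ge1/K$, and the moments of $H^0$ and $H^1$ agree up to order $M$. Draw $\xi_1,\dots,\xi_k$ i.i.d.\ from $H^\sigma$, let $S=\sum_a\xi_a$, and put $p_n(a)=\xi_a/S$ on the alphabet $\{a:\xi_a>0\}$.

The measure $\nu=\frac1n\sum_a\xi_a\delta_{\xi_a}$ has mean $Q_n^\sigma$, and each of its masses has variance at most $\hat c/n$. Thus $\E\|\nu-Q_n^\sigma\|_1\le\sqrt{\hat c/n}\,\log n$, and the event $\mathcal G=\{\|\nu-Q_n^\sigma\|_1\le n^{-1/3}\}$ has probability tending to one. On $\mathcal G$ we have $|S/n-1|\le n^{-1/3}$. The shadow $P_n$ is obtained from $\nu$ by multiplying both locations and masses by $n/S$. So on $\mathcal G$ we have $p_n\in\cS_n(C)$ and $\dW(P_n,Q_n^\sigma)\le Kn^{-1/3}$.

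\emph{Part (b) --} Given $\xi$, draw a $\mathrm{Poisson}(2S)$ number of samples from $p_n$. Let $\pi_y$ denote the $\mathrm{Poisson}(y)$ law. Unconditionally, the $k$ symbol counts are i.i.d.\ with law $\mu^\sigma=\int\pi_{2x}\ud H^\sigma(x)$. With $b=2\check c$ we have $\mu^0\ge\pi_b/K$ pointwise, and
\[
\sum_j\frac{\pi_y(j)\pi_z(j)}{\pi_b(j)}=e^{(y-b)(z-b)/b}.
\]
Expanding the exponential gives
\begin{align}
\chi^2(\mu^1\|\mu^0)&\le K\sum_{i>M}\frac{\left(\int(2x-b)^i\ud(H^1-H^0)\right)^2}{b^i\,i!}\nonumber\\
&\le\frac{K^M}{M!}\le n^{-1-\epsilon/2}.\label{eq:chi}
\end{align}
The last step holds because
\[
\log\frac{M!}{K^M}\ge(1+\epsilon)\Big(1-\frac{\log\log\log n+O(1)}{\log\log n}\Big)\log n .
\]
Since $kn^{-1-\epsilon/2}\to0$, the total variation distance between the two laws of the count vector tends to zero. The same is true of the sample sequences, which are uniformly random orderings given the counts.

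\emph{Part (c) --} Let $\mathbb P^\sigma$ be the law of $n$ samples from $p_n$, when $\xi$ is drawn conditionally on $\mathcal G$. On $\mathcal G$, the sequence of part (b) has at least $n$ terms with probability tending to one. Keeping its first $n$ terms shows that $\mathrm{TV}(\mathbb P^0,\mathbb P^1)\to0$. Now
\[
\int\Lambda_n^0\ud\mathbb P^0+\int\Lambda_n^1\ud\mathbb P^1\ge2\Delta_n\big(1-\mathrm{TV}(\mathbb P^0,\mathbb P^1)\big).
\]
One of the two integrals is at least half the right side. It is an average over finitely many sources arising from $\mathcal G$, and one of these is the required $p_n$.
\end{IEEEproof}

Our pairs $Q_n^0,Q_n^1$ come from the two interlacing grids
\[
\Gamma_R^\sigma=\{(2j+\sigma)\pi/R:0\le j<R\},\qquad\sigma\in\{0,1\}.
\]
For a trigonometric polynomial of degree less than $R$, the average over either grid equals the average over the circle.

\subsection{Optimality of the Constant}

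Part (i) below matches Theorem \ref{thm:main} at every limit $P$. Part (ii) shows that the constant persists for the target $P$, even among sources that converge as fast as $1/n$.

\begin{theorem}\label{thm:lower}
Let $\hat P_n$ be any estimator, possibly depending on $C$.
\begin{itemize}
\item[(i)] For every $P$ on $C$, there is a rare-events source on $C$ with limit $P$ such that
\[
\liminf_{n\to\infty}\ \ell_n\,\E\,\dW(\hat P_n,P_n)\ge\kappa_C(P).
\]
\item[(ii)] For a $\dW$-dense set of laws $P$ on $C$, there is a rare-events source on $C$ with $\dW(P_n,P)=O(1/n)$ such that
\[
\limsup_{n\to\infty}\ \ell_n\,\E\,\dW(\hat P_n,P)\ge\kappa_C(P).
\]
\end{itemize}
Moreover,
\begin{equation}\label{eq:minimax}
\lim_{n\to\infty}\ell_n\inf_{\hat P_n}\sup_{p_n\in\cS_n(C)}\E\,\dW(\hat P_n,P_n)=\frac{\pi(\hat c-\check c)}{4}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
(i) Let $\Psi\in[0,\pi]$ be such that $x_C(\Psi)\sim P$. Put $L=\lceil\sqrt\ell\rceil$ and $R=M+L$, so that $R/\ell\to1$. Let $\mathcal K(t)=\sum_{|j|<L}(1-|j|/L)e^{ijt}\ge0$ be the Fej\'er kernel. Given $\Psi$, let $\Theta^\sigma$ take the value $\theta\in\Gamma_R^\sigma$ with probability $\mathcal K(\theta-\Psi)/R$. Let $Q_n^\sigma$ be the law of $x_{C_n}(\Theta^\sigma)$, which has at most $R\le\log n$ atoms.

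The averaging property of the grids shows that these probabilities sum to one, and that $Q_n^0$ and $Q_n^1$ share their moments up to order $M$. It also gives $\E\cos(\Theta^\sigma-\Psi)=1-1/L$. Hence $Q_n^\sigma\Rightarrow P$ and $\E|\sin\Theta^\sigma|\to\E\sin\Psi$.

For $\theta\in\Gamma_R^1$, the point of $\cos\Gamma_R^0$ nearest to $\cos\theta$ is one of $\cos(\theta\pm\pi/R)$. By Taylor's theorem it is at distance at least $\frac\pi R|\sin\theta|-\frac{\pi^2}{2R^2}$. Any coupling must move each atom of $Q_n^1$ to the support of $Q_n^0$, so
\begin{align}
\dW(Q_n^0,Q_n^1)&\ge\frac{|C_n|}{2}\Big(\frac\pi R\,\E|\sin\Theta^1|-\frac{\pi^2}{2R^2}\Big)\nonumber\\
&=\frac{2\kappa_C(P)+o(1)}{\ell}.\label{eq:sep}
\end{align}
Apply Lemma \ref{lem:two} with $\Lambda_n^\sigma=\dW(\hat P_n,Q_n^\sigma)$ and $2\Delta_n=\dW(Q_n^0,Q_n^1)$. The resulting $p_n$ form a source with limit $P$, and (i) follows because $\ell n^{-1/3}\to0$.

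(ii) Fix any law $P^{(0)}$ on $C$ and any integer $n_0\ge1$. Given $P^{(i-1)}$ and $n_{i-1}$, part (i) provides $n_i>n_{i-1}$ and $p_{n_i}\in\cS_{n_i}(C)$, with shadow $P^{(i)}$, such that
\begin{gather*}
\dW(P^{(i)},P^{(i-1)})\le2^{-i}/n_{i-1},\\
\ell_{n_i}\E\,\dW(\hat P_{n_i},P^{(i)})\ge\kappa_C(P^{(i-1)})-1/i .
\end{gather*}
The $P^{(i)}$ converge to some $P$ with $\dW(P^{(i)},P)\le1/n_i$ for all $i\ge0$. This gives the lower bound along $\{n_i\}$. It also gives density, since $P^{(0)}$ and $n_0$ are arbitrary.

It remains to define $p_n$ for the other large $n$, with $\dW(P_n,P)\le K/n$. Let $\chi$ be the quantile function of $P$, with $\chi(0)=\check c$, and let $c_0=\check c\hat c/(\hat c-\check c)$. Set $t_0=0$ and $t_{j+1}=t_j+\chi(t_j)/n$, stopping at the last $t_J\le1-c_0/n$. Create one symbol of probability $\chi(t_j)/n$ for each $j<J$. The remaining mass is $c_1/n$ with $c_0\le c_1\le c_0+\hat c$. The interval $[c_1/\hat c,c_1/\check c]$ has length at least one, so it contains an integer, and we split the remaining mass equally among that many symbols. Then $p_n\in\cS_n(C)$, and coupling through a uniform variable gives
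\[
\dW(P_n,P)\le\frac{\hat c}{n}\sum_{j<J}\big(\chi(t_{j+1})-\chi(t_j)\big)+\frac{c_1|C|}{n}\le\frac Kn .
\]

Finally, the upper bound in (\ref{eq:minimax}) is Theorem \ref{thm:main}(i). For the lower bound, apply part (i) to a sequence of estimators within $1/n$ of the infimum, with $P$ the point mass at the midpoint of $C$.
\end{IEEEproof}

\subsection{Optimality of the Exponent}

Next we show that the exponent in Theorem \ref{thm:main}(iii) cannot be raised, even for uniform sources.

\begin{theorem}\label{thm:exponent}
Let $0<r<1$ and $s>\min\{r,1/2\}$. For every estimator there is a rare-events source, with $P$ a point mass and $n^r\dW(P_n,P)\to0$, for which $n^s\dW(\hat P_n,P)$ does not tend to zero in probability.
\end{theorem}
\begin{IEEEproof}
Choose $t<1$ with $\min\{r,1/2\}<t<s$. For $x\in[\frac14,\frac12]$, let $\mathcal U_n(x)$ consist of the uniform laws on those subsets of $\{1,\dots,4n\}$ whose size $k$ obeys $|n/k-x|\le n^{-r}/\log n$. For large $n$ the size $\lceil n/x\rceil$ qualifies.

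Suppose the claim fails. Then for each $x$ there is $n(x)$ such that the event $\{\dW(\hat P_n,\delta_x)\le n^{-s}\}$ has probability at least $2/3$, for all $n\ge n(x)$ and all $p_n\in\mathcal U_n(x)$. Infinitely many $x$ share the same value of $n(x)$. So for arbitrarily large $n$ we can find two of them with $(n+1)^{-t}<|x-x'|\le n^{-t}$. The two corresponding events are then disjoint. If $t>r$, the sets $\mathcal U_n(x)$ and $\mathcal U_n(x')$ intersect, which is a contradiction.

Otherwise $t>1/2$. The sizes $k=\lceil n/x\rceil$ and $k'=\lceil n/x'\rceil$ are then at least $2n$ and differ by $o(\sqrt n)$. Choose the alphabet uniformly among subsets of size $k$, or of size $k'$. In the first case, a sequence with $V$ distinct symbols has probability $k^{-n}(k)_V/(4n)_V$. The log-likelihood ratio $\Lambda$ of the second case to the first thus depends only on $V$, and changes by at most $|k-k'|/n$ when one sample is changed. Take expectations in the first case, where $\E e^\Lambda=1$ and the law of $V$ does not depend on the alphabet. The bounded differences inequality \cite{blm} gives
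\[
-\E\Lambda=\log\E e^{\Lambda-\E\Lambda}\le\frac{(k-k')^2}{8n}\to0 .
\]
By Pinsker's inequality, the total variation distance between the two sample laws tends to zero. They cannot then give probability at least $2/3$ to disjoint events.
\end{IEEEproof}

\section{Applications}\label{sec:applications}

We now revisit the examples of OTD, for which the unsmoothed estimator $G_n$ suffices. We then transfer the main result to i.i.d.\ mixtures.

\subsection{Estimating the Entropy and the Alphabet Size}

The quantity $Y_n=\int f\ud P_n$ equals $\log n-H(p_n)$ for $f(x)=\log x$, and $|A_n|/n$ for $f(x)=1/x$. These integrands are analytic, so the error is far smaller than $1/\ell_n$. For $I=[u,v]\subset(0,\infty)$, put $\rho_I=(\sqrt v+\sqrt u)/(\sqrt v-\sqrt u)$.

\begin{theorem}
For $f(x)=\log x$ and for $f(x)=1/x$,
\[
\inf_{\hat Y_n}\sup_{p_n\in\cS_n(C)}\E|\hat Y_n-Y_n|=\rho_C^{-(1+o(1))\ell_n}.
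\]
This is attained, without knowledge of $C$, by the tapered estimator $\hat Y_n=\int f\big((x\vee n^{-1})\wedge n\big)\ud G_n(x)$.
\end{theorem}
\begin{IEEEproof}
From $x_I(\theta)=\frac14|I|\rho_I\,|1+e^{i\theta}/\rho_I|^2$ we get the expansion $f=\sum_ka_kT_k^I$ on $I$. For $k\ge1$, the coefficients in the two cases are
\[
a_k=-\frac2k(-\rho_I)^{-k}\qquad\text{and}\qquad a_k=\frac{2}{\sqrt{uv}}(-\rho_I)^{-k}.
\]

For the upper bound, take $I=[\check c-\epsilon,\hat c+\epsilon]$, so that $\rho_I\to\rho_C$. On $\cE_n$ this interval carries $G_n$ and $P_n$, and the tapering has no effect. By Lemma \ref{lem:quad}(ii), the terms with $k<N$ contribute at most $K^\ell\epsilon^{3\ell/2}$ to the error. The other terms contribute at most $K\rho_I^{-N}$. The complement of $\cE_n$ adds at most $K/n$ to the expectation.

For the lower bound, take $I=C_n$ and $R=M+1$. Let $Q_n^\sigma$ be the law of $x_I(\Theta^\sigma)$, with $\Theta^\sigma$ uniform on $\Gamma_R^\sigma$. Then $\int T_k^I\ud Q_n^\sigma$ equals $(-1)^{\sigma k/R}$ if $R$ divides $k$, and zero otherwise. So the moments agree up to order $M$, and
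\[
\left|\int f\ud(Q_n^0-Q_n^1)\right|=2\Big|\sum_{j\text{ odd}}a_{jR}\Big|\ge2|a_R|,
\]
because all terms have the same sign. Apply Lemma \ref{lem:two} with $\Lambda_n^\sigma=|\hat Y_n-\int f\ud Q_n^\sigma|$ and $\Delta_n=|a_R|=\rho_C^{-(1+o(1))\ell}$. Passing from $Q_n^\sigma$ to $P_n$ costs at most $Kn^{-1/3}$, which is negligible since $\Delta_n=n^{-o(1)}$.
\end{IEEEproof}

\subsection{Estimating the Support Interval}

When $C$ is unknown, OTD need a convergence rate in order to treat unbounded integrands or to estimate $C$. With $G_n$, no rate is needed.

\begin{lemma}
For every rare-events source on $C$, almost surely $\int f\ud G_n\to\int f\ud P$ for all continuous $f$ on $(0,\infty)$. If $\check c$ and $\hat c$ belong to the support of $P$, then the extreme atoms of $G_n$ satisfy $x_1\to\check c$ and $x_D\to\hat c$ almost surely.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:quad}, almost surely $G_n$ is eventually supported on $[\check c-\epsilon,\hat c+\epsilon]$, and each of its moments converges to that of $P$. The Weierstrass theorem gives the first claim. By weak convergence, every neighborhood of a support point of $P$ eventually contains an atom of $G_n$. Together with the bound on the support, this gives the second claim.
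\end{IEEEproof}

\subsection{Estimating a Poisson Mixing Distribution}

The following result sharpens the order-optimal bounds of \cite{miao} on a fixed interval to an asymptotic equality.

\begin{theorem}
Let $0\le u<v<\infty$, and observe $n$ i.i.d.\ samples from the Poisson $Q$-mixture. Then
\[
\inf_{\hat Q_n}\ \sup_{Q\text{ on }[u,v]}\E\,\dW(\hat Q_n,Q)\sim\frac{\pi(v-u)}{4}\cdot\frac{\log\log n}{\log n},
\]
and this is attained by an estimator that does not use $u$ or $v$.
\end{theorem}
\begin{IEEEproof}
Use Definition \ref{def:final} with $\phi_n$ replaced by the empirical mass function, and put $Q$ in the role of $P_n$. Now $n\phi_{n,j}$ is binomial with mean $n\lambda_{n,j}$. Thus (\ref{eq:bern}) and the bound for $j>J$ hold directly, and Lemma \ref{lem:moments} follows. Given that lemma, the proofs of Lemmas \ref{lem:smooth} and \ref{lem:quad} and of Theorem \ref{thm:main}(i) use only that $P_n$ is a probability measure on $C=[u,v]$, and they allow $u=0$. This proves the upper bound.

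For the lower bound, let $C=[u',v]$ with $u<u'<v$. Take the pair $Q_n^0,Q_n^1$ of (\ref{eq:sep}), with $P$ the point mass at the midpoint of $C$. Repeat (\ref{eq:chi}) with $Q_n^\sigma$, $x$ and $u'$ in place of $H^\sigma$, $2x$ and $b$. It shows that the total variation distance between the two sample laws tends to zero. As in part (c) of the proof of Lemma \ref{lem:two}, one of the two risks is at least $(\frac12-o(1))\dW(Q_n^0,Q_n^1)$. Now use (\ref{eq:sep}) and let $u'\downarrow u$.
\end{IEEEproof}

\subsection{Algorithmic Considerations}

The construction involves no search over mixing distributions. The numbers $h_0,\dots,h_D$ are the successive pivots of the Hankel matrix $(\hat m_{i+j})$. The measure $G_n$ comes from a symmetric tridiagonal eigenvalue problem of size at most $\ell_n/2$ \cite{gw}, and the smoothing is the rearrangement of an explicit function of one variable.

The guarantees are asymptotic. Our choices of $\epsilon$ and $\tau$ were made to keep the proofs short, and the remainder in (\ref{eq:main}) decays very slowly, so other thresholds would be needed at practical sample sizes. We leave open the second-order term of the risk, and whether the maximum likelihood estimator of OTD attains the constant $\kappa_C(P)$.

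\end{document}
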